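# Localized Alexander modules and topological isotopy of links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rolfsen showed in 1975 that the Alexander modules of a PL link of codimension two become invariants of PL isotopy once one-variable polynomials are inverted. We prove that if two PL links are joined by an arbitrary isotopy, possibly through wild links, then their Alexander modules are isomorphic at every prime that contains no one-variable polynomial of augmentation $\pm1$. In particular, all their localized elementary ideals coincide. For classical links no other prime has this property. A similar result holds for modules twisted by a finite $p$-group.

It follows that for each $n\ge2$ the ribbon links of two unknotted $n$-spheres in $S^{n+2}$ fall into infinitely many topological isotopy classes.

## 1. Introduction

An $m$-component *link* is a topological embedding $L\colon M\to S$, where $M=S^n_1\sqcup\dots\sqcup S^n_m$, $S=S^{n+2}$, $n\ge1$, and all spheres are oriented. Two links are *isotopic* if they are joined by a homotopy $L_s$, $s\in I=[0,1]$, consisting of embeddings. Two PL links are *PL isotopic* if this homotopy can be chosen PL. Neither relation is ambient, since a local knot can be shrunk to a point. The intermediate links of an isotopy may be wild at every point.

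In 1974 Rolfsen [R1] asked whether isotopic PL links in $S^3$ are PL isotopic. In [R2] he introduced the localized Alexander invariants, which obstruct PL isotopy in all dimensions. This paper addresses the question of whether they also obstruct isotopy.

Put $\Lambda=\mathbb Z[t_1^{\pm1},\dots,t_m^{\pm1}]$. The *Alexander module* $A_q(L)$ is the $q$th homology of the $\mathbb Z^m$-cover of $S\setminus L(M)$ given by the linking numbers. Let $\Sigma_0\subset\Lambda$ be the multiplicative set generated by the polynomials $f(t_i)$ with $f(1)=\pm1$. Inverting $\Sigma_0$ removes the contribution of local knots.

Milnor [Mi] and Stallings [St] proved that isotopy preserves the nilpotent quotients of the link group. Accordingly it preserves the completion of $A_1$ at the augmentation ideal; see Massey [Ma] and Traldi [Tr]. That completion loses every factor of augmentation $\pm1$, whether or not it comes from a local knot. The closest earlier results are due to Melikhov [Me1], [Me2], building on [MR]. For $n=1$ he proved the isotopy invariance of Cochran's derived invariants, of finite type invariants of PL isotopy, and of the Alexander polynomial divided by those of the components. To our knowledge, neither the localized modules nor their higher elementary ideals were known to be invariant. For even $n$ we know of no earlier proof that any link fails to be isotopic to the unlink.

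We also allow a finite twist. Let $p$ be a prime and $P$ a finite $p$-group, or let $p=0$ and $P=1$. For $\varphi\colon\pi_1(S\setminus L(M))\to P$, let $A_q(L,\varphi)$ be the homology of the associated, possibly disconnected, $(\mathbb Z^m\times P)$-cover. Let $\Sigma_p$ be generated by the $f(t_i)$ with $f(1)$ invertible in $\mathbb Z/p$.

Given an isotopy, write
$$T=\{(L_s(x),s)\},\qquad W=(S\times I)\setminus T.$$
We say that $\varphi_0$ and $\varphi_1$ *correspond* if they are induced by one homomorphism $\pi_1W\to P$. Both ends of $W$ are included by homology equivalences (Lemma 3.2a). Hence, by Stallings' theorem, they have the same lower central quotients as $\pi_1W$, and correspondence is a bijection up to conjugation.

**Theorem 1.1.** *Let $L_0$ and $L_1$ be isotopic PL links, and let $\varphi_0$ and $\varphi_1$ correspond.*

*a) For every $q$ and every prime ideal $\mathfrak p\subset\Lambda$ disjoint from $\Sigma_p$, the $\Lambda_{\mathfrak p}[P]$-modules $A_q(L_0,\varphi_0)_{\mathfrak p}$ and $A_q(L_1,\varphi_1)_{\mathfrak p}$ are isomorphic. In particular, $\Sigma_0^{-1}A_q(L_0)$ and $\Sigma_0^{-1}A_q(L_1)$ have the same elementary ideals.*

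*b) If a ring homomorphism $\omega$ from $\Lambda$ to a field $k$ vanishes on no element of $\Sigma_0$, then $H_*(S\setminus L_0(M);k_\omega)\cong H_*(S\setminus L_1(M);k_\omega)$.*

*c) If $m=2$, then $A_q(L_0)$ and $A_q(L_1)$ become isomorphic after all nonzero one-variable polynomials are inverted.*

*d) If $n=1$ and $\mathfrak p$ meets $\Sigma_0$, then $A_1(L)_{\mathfrak p}$ is not an invariant even of PL isotopy.*

*Remark.* Rolfsen's question itself remains open. Also, (a) gives an isomorphism at each prime of $\Sigma_0^{-1}\Lambda$. We do not obtain a single isomorphism over that ring; see Problem 3.6.

*Proof of 1.1.* In §2 we construct commutative $\Lambda$-algebras $\Omega_d$. By Theorem 2.1 they are flat, and for large $d$ there is a prime $\mathfrak P\subset\Omega_d$ over $\mathfrak p$. By Theorem 3.1, the chain complexes of the two covers become homotopy equivalent over $\Omega_d[P]$. So their homology modules become isomorphic over $(\Omega_d)_{\mathfrak P}[P]$, and (a) follows from Lemma 2.4. Elementary ideals commute with localization, and equality of ideals can be checked locally.

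For (b), take $p=0$ and $\mathfrak p=\ker\omega$. The ring $k\otimes_\Lambda\Omega_d$ is nonzero, so it maps to a field containing $k$. Tensor the homotopy equivalence with this field.

Part (c) follows from (a), because $\mathbb Q(t_1)\otimes\mathbb Q(t_2)$ is a principal ideal domain.

In (d), $\mathfrak p$ contains some $f(t_i)$ with $f(1)=\pm1$. By Seifert's realization theorem there is a knot $K$ with Alexander polynomial $f(t)f(t^{-1})$. Tying $K$ into the $i$th component of the unlink adds to $A_1$ the direct summand $\Lambda\otimes_{\mathbb Z[t_i^{\pm1}]}A_1(K)$. This summand has a square presentation matrix with determinant in $\mathfrak p$, so the minimal number of generators at $\mathfrak p$ increases. $\square$

**Example 1.2.** *For every $n\ge2$ there are infinitely many pairwise non-isotopic ribbon links of two unknotted $n$-spheres in $S^{n+2}$.*

Take a three-component unlink with meridians $x_1,x_2,x_3$. With $[a,b]=aba^{-1}b^{-1}$, put
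$$z=x_3x_1^{-1},\qquad w=[z,x_2]^r,\qquad r\ge0.$$
Join the first sphere to the third by a tube along an arc representing $w$. The resulting ribbon link $\mathcal L_r$ has the single relation $x_3=wx_1w^{-1}$, so its group is
$$\langle x_1,x_2,z\mid z=[w,x_1]\rangle .$$
If the second sphere is deleted, the arc becomes homotopic to the trivial arc, and hence isotopic to it since $n+2\ge4$. Thus both components are unknotted, and $\mathcal L_0$ is the unlink.

In the Alexander module $w=r(1-t_2)z$ and $[w,x_1]=(1-t_1)w$. Therefore
$$A_1(\mathcal L_r)\cong\Lambda\oplus\Lambda/(\Delta_r),\qquad \Delta_r=1-r(t_1-1)(t_2-1).$$
For $r\ge1$ the polynomials $\Delta_r$ are irreducible and pairwise non-associate, and they divide no element of $\Sigma_0$. Theorem 1.1a with $\mathfrak p=(\Delta_r)$ distinguishes $\mathcal L_r$ from all other members of the family.

These links are all slice. By comparison, every link of $2$-spheres in $S^4$ is link homotopic to the unlink [BT].

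**Example 1.3.** *Let $K\subset S^3$ be a PL knot, and let $K^{(2)}$ consist of two coherently oriented parallel copies of $K$ with linking number zero. The isotopy class of $K^{(2)}$ determines all elementary ideals of $K$.*

The Mayer–Vietoris sequence of the companion torus gives
$$A_1(K^{(2)})\cong\Lambda\oplus\bigl(\Lambda\otimes_{\mathbb Z[t^{\pm1}]}A_1(K)\bigr),\qquad t=t_1t_2 .$$
For a prime $\mathfrak q\subset\mathbb Z[t^{\pm1}]$, the ideal $\mathfrak p=\mathfrak q\Lambda$ is prime. Modulo $\mathfrak p$, each of $t_1,t_2$ is transcendental over the prime field, so $\mathfrak p$ misses $\Sigma_0$. Since $\Lambda_{\mathfrak p}$ is faithfully flat over $\mathbb Z[t^{\pm1}]_{\mathfrak q}$, Theorem 1.1a determines the elementary ideals of $K$ at each $\mathfrak q$. The completion of $A_1(K^{(2)})$ at the augmentation ideal, on the other hand, is free of rank one for every $K$.

The proof of Theorem 3.1 lifts a chain contraction to a cover and corrects it by a geometric series. This is the familiar mechanism behind the invariance of completed link modules. Here we sum the series in a different topology near each component, and combine the resulting rings by a tensor product. To control the remaining variables we use a contraction with small supports, as in controlled topology [Q], together with an exponential weight of the kind used for overconvergent power series.

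## 2. The rings $\Omega_d$

Throughout this section $p$ is as above and $d$ is a positive integer. For an index $i$, put
$$\mathfrak a_i=(p,\,t_i-1)\subset\mathbb Z[t_i^{\pm1}],$$
and let $\operatorname{ord}$ denote the $\mathfrak a_i$-adic order. Let $G_i\cong\mathbb Z^{m-1}$ be the group of monomials in the other variables. We write $\ell$ for the $\ell^1$-norm on $G_i$ and on $\mathbb R^{m-1}$.

Each element of $\Lambda$ is uniquely a finite sum $\sum_{g\in G_i}a_g g$ with $a_g\in\mathbb Z[t_i^{\pm1}]$. The formula
$$\Bigl\|\sum a_g g\Bigr\|_i=\max_g\,2^{\,d\ell(g)-\operatorname{ord}a_g}$$
defines a submultiplicative ultrametric norm. Let $\Lambda_i$ be the completion of $\Lambda$ in this norm, and put
$$\Omega_d=\Lambda_1\otimes_\Lambda\dots\otimes_\Lambda\Lambda_m .$$
This tensor product is not completed.

**Theorem 2.1.** *The $\Lambda$-algebra $\Omega_d$ is flat. If a prime $\mathfrak p\subset\Lambda$ misses $\Sigma_p$, then for all large $d$ some prime of $\Omega_d$ lies over $\mathfrak p$.*

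The theorem reduces to two statements about a single factor.

**Lemma 2.2.** *Each $\Lambda_i$ is flat over $\Lambda$.*

**Lemma 2.3.** *Suppose that $\mathfrak p$ misses $\Sigma_p$, and let $k$ be the fraction field of $\Lambda/\mathfrak p$. Then $k\otimes_\Lambda\Lambda_i\ne0$ for all large $d$.*

Indeed, a tensor product of flat algebras is flat, and $k\otimes_\Lambda\Omega_d$ is a tensor product of nonzero algebras over the field $k$.

*Proof of 2.2.* (Compare [Hu; Lemma 1.6].) The unit ball of $\Lambda$ is the subring
$$B=\bigoplus_{g\in G_i}\mathfrak a_i^{\,d\ell(g)}g .$$
It is generated over $\mathbb Z[t_i^{\pm1}]$ by the finitely generated modules $\mathfrak a_i^d\,t_j^{\pm1}$, $j\ne i$, so it is Noetherian. The ball of radius $2^{-r}$ is $\mathfrak a_i^rB$. Hence the closure of $B$ in $\Lambda_i$ is its $\mathfrak a_i$-adic completion $\hat B$, which is flat over $B$. As $B$ is open in $\Lambda$, we have $\Lambda_i/\hat B=\Lambda/B$.

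Each element of $\Lambda/B$ is killed by a power of $\mathfrak a_i$, so $\hat B\otimes_B(\Lambda/B)=\Lambda/B$. We obtain an exact sequence
$$0\to\hat B\to\hat B\otimes_B\Lambda\to\Lambda/B\to0 .$$
By the five lemma, multiplication $\hat B\otimes_B\Lambda\to\Lambda_i$ is an isomorphism. Flatness is preserved by base change. $\square$

*Proof of 2.3.* Let $R$ be the image of $\mathbb Z[t_i^{\pm1}]$ in $k$. Since $1+\mathfrak a_i\subset\Sigma_p$, the ideal $\mathfrak a_iR$ is proper. We claim that $k$ has a non-archimedean absolute value which is at most $1$ on $R$ and at most $\frac12$ on $\mathfrak a_iR$.

If $\mathfrak a_iR=0$, take the trivial absolute value. Otherwise localize $R$ at a maximal ideal containing $\mathfrak a_iR$. A Noetherian local domain that is not a field is dominated by a discrete valuation ring of any given finitely generated extension of its fraction field [SP; Tag 00PH]. This proves the claim.

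Now let $d$ be so large that $|t_j^{\pm1}|\le2^d$ for all $j$. Then $|\lambda|\le\|\lambda\|_i$ for every $\lambda\in\Lambda$. Therefore $\Lambda\to k$ extends to a homomorphism from $\Lambda_i$ to the completion of $k$. $\square$

The last lemma of this section is a form of the Noether–Deuring theorem. We include the usual proof.

**Lemma 2.4.** *Let $R$ be a Noetherian local ring and $R\to R'$ a flat local homomorphism. If two finitely generated $R[P]$-modules $A,A'$ become isomorphic over $R'[P]$, then $A\cong A'$.*

*Proof.* Let $k$ be the residue field of $R$. The spaces $k\otimes A$ and $k\otimes A'$ have the same dimension. Let $V$ be the image of $\operatorname{Hom}_{R[P]}(A,A')$ in $\operatorname{Hom}_k(k\otimes A,k\otimes A')$. It is enough to find an invertible element in $V$. Nakayama's lemma then gives a surjection $A\to A'$, by symmetry there is one in the other direction, and a surjective endomorphism of a Noetherian module is bijective.

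Since $\operatorname{Hom}$ commutes with flat base change, the determinant is a nonzero polynomial on $V$. This finishes the proof if $k$ has more elements than the degree of that polynomial.

Otherwise let $R''=R[x]/(F)$, where $F$ is monic of large degree $r$ and irreducible over $k$. The same argument gives $R''\otimes A\cong R''\otimes A'$, and hence $A^r\cong (A')^r$. By the Krull–Schmidt theorem over $\hat R[P]$, the completions of $A$ and $A'$ are isomorphic. As $\hat R$ is flat over $R$ with residue field $k$, the space $V$ contains an invertible element. $\square$

## 3. Convergent chains in the complement of the track

Fix an isotopy between PL links $L_0,L_1$ and a homomorphism $\pi_1W\to P$. We identify the track $T$ with $M\times I$ and denote its components by $T_i$. For $J\subset I$ put $W_J=W\cap(S\times J)$. For a subcomplex $X$ of a triangulation of $W$, we write $C(X)$ for the simplicial chain complex of its $(\mathbb Z^m\times P)$-cover. The cover and the triangulation are specified below.

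**Theorem 3.1.** *Let $E_0\subset W_0$ and $E_1\subset W_1$ be compact polyhedral deformation retracts. For every $d$, the complexes $\Omega_d\otimes_\Lambda C(E_0)$ and $\Omega_d\otimes_\Lambda C(E_1)$ are chain homotopy equivalent over $\Omega_d[P]$.*

The statement does not depend on the choice of the retracts. Its proof occupies the rest of the section.

### Short time intervals

Let $J\subset I$ be a closed interval with endpoints $c$ and $c'$, in either order, and put $J'=J\setminus\{c'\}$. For $Y\subset S$ we abbreviate
$$H_*[Y]=H_*\bigl((Y\times J)\setminus T,\ (Y\times c)\setminus T;\ \mathbb Z\bigr).$$
Fix a metric on $S$, and give $S\times I$ the maximum metric.

**Lemma 3.2.** *a) For open $O\subset S$ there are isomorphisms*
$$H_q[O]\cong H_{\mathrm{cpt}}^{\,n+2-q}\bigl(T\cap(O\times J')\bigr),$$
*natural with respect to inclusions. In particular, $W_c\to W_J$ is a homology equivalence.*

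*b) Suppose that each trajectory $\{L_s(x):s\in J\}$ has diameter less than $\delta$. Let $N$ be a neighborhood of $Z=\bigcup_{s\in J}L_s(S^n_i)$ such that $N\times J$ misses the other components of $T$. If $O'$ and $O$ are open and $O$ contains the $\delta$-neighborhood of $O'$, then the map $H_*[N\cap O']\to H_*[N\cap O]$ is zero.*

Here $H^*_{\mathrm{cpt}}$ is Alexander–Spanier cohomology with compact supports.

*Proof. (a)* The space $(O\times J)\setminus T$ is an oriented $(n+3)$-manifold whose boundary lies at the levels $c$ and $c'$. By Poincaré–Lefschetz duality,
$$H_q[O]\cong H_{\mathrm{cpt}}^{\,n+3-q}\bigl((O\times J')\setminus T\bigr).$$
Since $J'$ is half-open, $H^*_{\mathrm{cpt}}(O\times J')=0$. The exact sequence of the closed subset $T\cap(O\times J')$ now gives the isomorphism. Both steps are natural for open inclusions. For $O=S$ the right-hand side is $H^*_{\mathrm{cpt}}(M\times J')=0$.

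*(b)* We have $H_*[Y]=0$ whenever $Y\times J$ misses $T$. Apply the Mayer–Vietoris sequence to the relatively open subsets $O\cap\operatorname{int}N$ and $(O\cap N)\setminus Z$ of $O\cap N$, and likewise for $O'$. It shows that $N$ may be replaced by its interior. By (a), the map in question is then induced by the open inclusion
$$T_i\cap(O'\times J')\subset T_i\cap(O\times J').$$
Let $D$ be the open set of those $x\in S^n_i$ whose trajectory over $J$ meets $O'$. The inclusion factors through $D\times J'$, and $H^*_{\mathrm{cpt}}(D\times J')=0$. $\square$

By (a), applied to the $j$th component alone, there is a map
$$f_j\colon(S\times I)\setminus T_j\to\mathbb R/\mathbb Z$$
that induces the linking number with $L_0(S^n_j)$ at level $0$. It induces the linking number at every level, because a loop in one level persists in nearby levels with the same linking number.

Let $\tilde W\to W$ be the fiber product of the $P$-cover and the pullback of $\mathbb R^m\to\mathbb R^m/\mathbb Z^m$ under $(f_1,\dots,f_m)$. It restricts to the covers of §1 at both ends, and each $f_j$ has a canonical lift $y_j\colon\tilde W\to\mathbb R$.

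Given $d$, we make the following choices, in this order.

1. Put $\varepsilon=1/(5d|P|)$.
2. Choose $\kappa>0$ so that the closed $\kappa$-neighborhoods $V_i$ of the $T_i$ are disjoint.
3. Choose $\eta>0$ so that, for each $i$, the map $(f_j)_{j\ne i}$ takes $\eta$-close points of $V_i$ to $\varepsilon$-close points of $\mathbb R^{m-1}/\mathbb Z^{m-1}$, in the metric induced by $\ell$. This map is continuous on the whole compact set $V_i$, including $T_i$.
4. Choose $\delta>0$ with $2\delta\le\kappa$ and $(3n+13)\delta\le\eta$.
5. Subdivide $I$ into intervals of length less than $\delta$, over each of which all trajectories have diameter less than $\delta$. Triangulate $S$ with mesh less than $\delta$, so that $L_0(M)$ and $L_1(M)$ are full subcomplexes.
6. Give the open set $W$ a locally finite triangulation in which its intersection with each product cell is a subcomplex.

Let $J$ be one of the intervals of the subdivision and $c$ one of its endpoints. Let $N_i$ be the union of the closed simplices of $S$ that meet $\bigcup_{s\in J}L_s(S^n_i)$. Then $N_i\times J\subset V_i$. Put
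$$X_i=(N_i\times J)\setminus T,\qquad X_i^c=(N_i\times c)\setminus T .$$

**Lemma 3.3.** *The integral simplicial chain complex of $(X_i,X_i^c)$ has a contraction $h$ such that the barycenter of each simplex of $h\sigma$ is within $\eta$ of the barycenter of $\sigma$.*

*Proof.* For a $q$-simplex $\sigma$, let $\bar\sigma$ be its projection to $S$. We construct $h\sigma$ over the $3(q+1)\delta$-neighborhood of $\bar\sigma$, by induction on $q$.

The chain $\sigma-h\partial\sigma$ is a relative cycle lying over the closed $3q\delta$-neighborhood of $\bar\sigma$. Let $O'$ and $O$ be the open neighborhoods of $\bar\sigma$ of radii $(3q+1)\delta$ and $(3q+2)\delta$. By Lemma 3.2b the cycle vanishes in $H_q[N_i\cap O]$. Hence it vanishes in $H_q[K]$, where $K$ is the union of the simplices of $N_i$ that meet $O$. This group can be computed simplicially, and we let $h\sigma$ be a bounding chain over $K$.

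Since $q\le n+3$, the distance between the barycenters is at most $3(n+4)\delta+\delta\le\eta$. $\square$

### Completed chains

Let $Y_i$ be the subcomplex of $W$ formed by the simplices contained in $V_i$. For a simplex $\tilde\sigma$ of $\tilde W$ over $Y_i$, let $y(\tilde\sigma)\in\mathbb R^{m-1}$ be the value of $(y_j)_{j\ne i}$ at its barycenter. The group $G_i$ acts on these values by translations, and $\langle t_i\rangle\times P$ acts trivially.

For subcomplexes $X'\subset X\subset Y_i$, the simplices with $y(\tilde\sigma)\in[0,1)^{m-1}$ give a $\Lambda$-basis of $C(X,X')$. Define the norm of a chain as the maximum of $\|\cdot\|_i$ over its coefficients. Let $\hat C(X,X')$ be the completion. It consists of the possibly infinite chains whose coefficients lie in $\Lambda_i$ and tend to zero.

We say that a $\Lambda[P]$-linear operator $F$ on $C(X,X')$ has *spread* at most $\lambda$ if
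$$\ell\bigl(y(\tilde\tau)-y(\tilde\sigma)\bigr)\le\lambda$$
whenever $\tilde\tau$ occurs in $F\tilde\sigma$. Spreads add under composition. The matrix entries of such an $F$ involve only those $g\in G_i$ with $\ell(g)\le\lambda+m$. Consequently,
$$\operatorname{im}F\subset\mathfrak a_i^{\,r}\,C(X,X')\quad\Longrightarrow\quad\|F\|\le2^{\,d(\lambda+m)-r}.\tag{$*$}$$
In particular, taking $r=0$, every operator of finite spread extends to $\hat C(X,X')$. Simplices are connected and have diameter at most $\eta$, so choice 3 shows that $\partial$ has spread at most $\varepsilon$. Thus $\hat C(X,X')$ is a complex of $\Lambda_i[P]$-modules.

**Lemma 3.4.** *The complex $\hat C(X_i,X_i^c)$ is contractible.*

*Proof.* Write $C=C(X_i,X_i^c)$, and choose one lift $\tilde\sigma$ of each simplex $\sigma$. By Lemma 3.3 and choice 3, each simplex of $h\sigma$ has a lift whose $y$-value is within $\varepsilon$ of $y(\tilde\sigma)$. Such lifts define a $\Lambda[P]$-linear operator $\tilde h$ on $C$ that covers $h$ and has spread at most $\varepsilon$. The chain map
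$$e=1-\partial\tilde h-\tilde h\partial$$
has spread at most $2\varepsilon$ and covers zero.

Since $4\varepsilon<1$, any two lifts of one simplex that occur in $e\tilde\sigma$ differ by an element of $\langle t_i\rangle\times P$. The coefficients of all these lifts add up to zero. Hence $eC\subset\mathfrak IC$, where $\mathfrak I$ is the augmentation ideal of $\mathbb Z[\langle t_i\rangle\times P]$.

The ideal $\mathfrak I^{|P|}$ lies in the ideal generated by $\mathfrak a_i$. For $p=0$ this is clear, and for $p$ prime it holds because the augmentation ideal of $\mathbb F_p[P]$ is nilpotent of index at most $|P|$. So $(*)$ gives
$$\log_2\|e^r\|\le d(2r\varepsilon+m)-\Bigl\lfloor\frac r{|P|}\Bigr\rfloor\le dm+1-\frac{3r}{5|P|}.$$
The series $\sum_r e^r$ therefore converges on $\hat C(X_i,X_i^c)$ and inverts $1-e$. The inverse is a chain map, so $\tilde h(1-e)^{-1}$ is a contraction. $\square$

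Write $\Omega=\Omega_d$. For a subcomplex $X\subset W$, let $\mathcal C(X)$ be the pushout of the diagram of complexes
$$\Omega\otimes_\Lambda C(X)\ \longleftarrow\ \bigoplus_i\Omega\otimes_\Lambda C(X\cap Y_i)\ \longrightarrow\ \bigoplus_i\Omega\otimes_{\Lambda_i}\hat C(X\cap Y_i).$$
As a graded module, it is the direct sum of the right-hand term and the free $\Omega[P]$-module on the simplices of $X$ not in any $Y_i$. If $X'\subset X$, then $\mathcal C(X')$ is a subcomplex of $\mathcal C(X)$ and a direct summand in each degree. If $X$ is finite, then $\mathcal C(X)=\Omega\otimes_\Lambda C(X)$.

**Lemma 3.5.** *a) For each interval $J$ of the subdivision and each of its endpoints $c$, the inclusion $\mathcal C(W_c)\to\mathcal C(W_J)$ is a quasi-isomorphism.*

*b) For $c=0,1$, let $E_c\subset W_c$ be the union of the simplices of $S$ that miss $L_c(M)$. Then $E_c$ is a deformation retract of $W_c$, and $\mathcal C(E_c)\to\mathcal C(W_c)$ is a quasi-isomorphism.*

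*Proof. (a)* The complex $\mathcal C(W_J)/\mathcal C(W_c)$ contains the subcomplex
$$\bigoplus_i\Omega\otimes_{\Lambda_i}\hat C(X_i,X_i^c),$$
which is contractible by Lemma 3.4.

Let $N=\bigcup N_i$, and let $E$ be the union of the simplices of $S$ that miss all trajectories over $J$. The simplices of $W_J$ not in $\bigcup X_i$ lie in the compact set $E\times J\subset W$, so there are finitely many of them. The quotient by the subcomplex above is therefore
$$\Omega\otimes_\Lambda C\bigl(E\times J,\ (E\times c)\cup((E\cap N)\times J)\bigr).$$
It is contractible, since $E\times J$ deformation retracts onto the indicated subspace.

*(b)* Now let $N_i$ be the union of the simplices of $S$ that meet $L_c(S^n_i)$, and put $U_i=N_i\setminus L_c(M)$, regarded as a subcomplex of $W_c$. Then
$$\mathcal C(W_c)/\mathcal C(E_c)=\bigoplus_i\Omega\otimes_{\Lambda_i}\hat C(U_i,U_i\cap E_c).$$
By fullness, a simplex $\tau$ of $N_i$ not contained in the link is the join of its faces $\tau\cap L_c(M)$ and $\tau\cap E_c$. So $\tau\setminus L_c(M)$ is convex and retracts linearly onto $\tau\cap E_c$. These retractions together give the deformation retraction of $W_c$.

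The lifts of the pairs $(\tau\setminus L_c(M),\ \tau\cap E_c)$ form an equivariant acyclic carrier on $C(U_i,U_i\cap E_c)$. It yields a contraction, which has spread at most $\varepsilon$ by choice 3. By $(*)$ this contraction extends to the completion. $\square$

*Proof of 3.1.* Let $0=s_0<\dots<s_r=1$ be the subdivision of $I$. Lemma 3.5 provides quasi-isomorphisms
$$\mathcal C(E_0)\to\mathcal C(W_{s_0})\to\mathcal C(W_{[s_0,s_1]})\leftarrow\mathcal C(W_{s_1})\to\dots\leftarrow\mathcal C(W_{s_r})\leftarrow\mathcal C(E_1).$$
The two outer terms are $\Omega\otimes_\Lambda C(E_0)$ and $\Omega\otimes_\Lambda C(E_1)$. They are bounded complexes of free $\Omega[P]$-modules, so they are chain homotopy equivalent. $\square$

The equivalence constructed here has coefficients in $\Omega_d$, and we do not know whether it can be defined over $\Sigma_0^{-1}\Lambda$. The following question is therefore left open.

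**Problem 3.6.** *If $L_0$ and $L_1$ are isotopic PL links, are the locally isomorphic modules $\Sigma_0^{-1}A_q(L_0)$ and $\Sigma_0^{-1}A_q(L_1)$ isomorphic?*

A counterexample with $n=1$ would answer Rolfsen's question in the negative.
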